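\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\,\bar{\mathrm{d}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bra}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The bilinear Seeger-Sogge-Stein theorem]
{A short proof of the Seeger-Sogge-Stein theorem for bilinear Fourier integral operators}
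\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez-L\'opez, Rule and Staubach proved that bilinear Fourier integral operators of order $-(n-1)(|\frac1p-\frac12|+|\frac1q-\frac12|)$ map $L^p\times L^q$ to $L^r$, where $\frac1r=\frac1p+\frac1q$. We derive their theorem, with all its $H^1$, $L^\infty$ and $\BMO$ endpoints, from the linear Seeger-Sogge-Stein theorem and classical Littlewood-Paley theory. One argument covers all exponents. It needs no composition formula, no bilinear multiplier theorem and no interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $a(x,\xi)$ be a symbol of order $m$ with compact support in $x$, and let $\varphi(x,\xi)$ be real-valued, homogeneous of degree one in $\xi$ and such that $\det\partial^2_{x,\xi}\varphi\neq0$. The associated \emph{Fourier integral operator} (FIO) is
\begin{equation}\label{linear}
T^\varphi_af(x)=\int a(x,\xi)\widehat f(\xi)e^{i\varphi(x,\xi)}\ddd\xi,
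\end{equation}
where $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$ and $\ddd\xi=(2\pi)^{-n}\dd\xi$. L.~H\"ormander \cite{H} showed that such operators are bounded on $L^2(\R^n)$ if $m=0$. By the theorem of A.~Seeger, C.~Sogge and E.~Stein \cite{SSS}, they are bounded on $L^p(\R^n)$, $1<p<\infty$, if $m$ is at most
\[
m_p:=-(n-1)\Big|\frac1p-\frac12\Big|.
\]

This paper concerns the bilinear operators
\begin{equation}\label{bilinear}
T_\sigma^{\varphi_1,\varphi_2}(f,g)(x)=\iint\sigma(x,\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{i\varphi_1(x,\xi)+i\varphi_2(x,\eta)}\ddd\xi\ddd\eta .
\end{equation}
S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach \cite{RRS} proved that they map $L^p\times L^q$ to $L^r$ when $\sigma$ has the critical order $m_p+m_q$. Our purpose is to give a short proof of that result, stated below as Theorem \ref{main}.

\medskip

Let us recall the related work. For the phases $x\cdot\xi$ and $x\cdot\eta$, the operators \eqref{bilinear} are those of R.~Coifman and Y.~Meyer \cite{CM}. General phases and orders strictly below $m_p+m_q$ were treated by L.~Grafakos and M.~Peloso \cite{GP} for $p,q\leq2$, and by Rodr\'iguez-L\'opez and Staubach \cite{RS} for all $1\leq p,q\leq\infty$. The proof in \cite{RRS} rests on a parameter-dependent asymptotic expansion for the composition of a Fourier multiplier with an FIO. Nine extremal estimates are deduced from it, by different methods for Banach and non-Banach targets, and are then interpolated.

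For phases of the form $x\cdot\xi+\phi(\xi)$, global multilinear estimates were obtained in \cite{RRS2}. For such phases and amplitudes independent of $x$, T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT} reduced the theorem to estimates for flag paraproducts, and improved the order when $n\geq3$ and $p<2<q$. Their reduction uses that the linear operators are then Fourier multipliers. Recently D.~Cardona, M.~Mart\'inez-Flores and F.~Opoku \cite{CMO} adapted the framework of \cite{RRS} to complex phases with $\operatorname{Im}\varphi_i\gtrsim|\xi|$, reaching the exponents $1<p,q,r<\infty$ without interpolation.

\medskip

The difficulty with general phases is that an FIO does not commute with Littlewood-Paley operators. We never compute the commutator. We use only the standard fact that an FIO sends frequencies of size $2^j$ to frequencies of size $2^j$, up to a negligible error. If $j$ runs through a sufficiently sparse arithmetic progression, the resulting annuli are far apart. The dyadic pieces of the operator are therefore the Littlewood-Paley pieces of \emph{a single function}, and the linear theorem bounds that function. This gives square function and maximal estimates for the pieces. After separating the variables in $\sigma$, the bilinear theorem follows from the two inclusions $\ell^2\cdot\ell^2\subset\ell^1$ and $\ell^2\cdot\ell^\infty\subset\ell^2$.

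The separation of variables and this last scheme are due to Coifman and Meyer \cite{CM}. To treat $p=\infty$ like the other exponents, we use the sequence norms of M.~Frazier and B.~Jawerth \cite{FJ}. H\"older's inequality for these norms (Lemma \ref{holder}) is not new, and we include its short proof, which follows \cite{FJ}. A tent space version is in W.~Cohn and I.~Verbitsky \cite{CV}, and B.~J.~Park \cite{P} used the same idea to obtain $\BMO$ estimates for multilinear multipliers and pseudodifferential operators. Our contribution is the observation that these tools, together with Propositions \ref{square} and \ref{maximal}, suffice for the whole theorem.

\medskip

Section \ref{sec:main} states the linear results that we quote and the main theorem. The low and high frequency parts of the operator are estimated in Sections \ref{sec:low} and \ref{sec:high}. Section \ref{sec:1d} shows that the $L^\infty$ endpoints fail for $n=1$, and Section \ref{sec:loc} contains the proof of the frequency localisation.

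\section{Main results}\label{sec:main}

We begin with the definitions. As usual, $\bra{x}=(1+|x|^2)^{1/2}$.

\begin{defn}
For $d\in\{1,2\}$, the class $S^m_{1,0}(n,d)$ consists of the smooth functions on $\R^n\times\R^{dn}$ such that $|\partial_\Xi^\alpha\partial_x^\beta\sigma(x,\Xi)|\leq C_{\alpha,\beta}\bra{\Xi}^{m-|\alpha|}$ for all $\alpha,\beta$. A \emph{phase function} is a real-valued $\varphi\in C^\infty(\R^n\times(\R^n\setminus\{0\}))$ that is positively homogeneous of degree one in $\xi$. It is \emph{non-degenerate} on a compact set $\K\subset\R^n$ if $\det\partial^2_{x,\xi}\varphi(x,\xi)\neq0$ for $x\in\K$ and $\xi\neq0$.
\end{defn}

Let $H^p$ be the real Hardy space, so that $H^p=L^p$ for $1<p<\infty$. We put
\[
X^p=\HH^p=H^p,\quad Y^p=L^p\quad(p<\infty),\qquad X^\infty=L^\infty,\quad \HH^\infty=Y^\infty=\BMO .
\]
Note that $\norm{f}_{L^p}\lesssim\norm{f}_{X^p}$ for $p\geq1$. Operators are applied to Schwartz functions $f$ and $g$ throughout. The only result on FIOs that we quote is the following; see \cite{SSS} or \cite[Chapter IX, \S4]{S}.

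\begin{thm}[Seeger, Sogge and Stein]\label{SSS}
Let $1\leq p\leq\infty$ and let $\varphi$ be non-degenerate on $\K$. If $a\in S^{m_p}_{1,0}(n,1)$ is supported in $\K\times\{|\xi|\geq A\}$ for some $A>0$, then $\norm{T_a^\varphi f}_{Y^p}\leq C\norm{f}_{X^p}$. The constant depends on $a$ only through $\K$, $A$ and finitely many of the $C_{\alpha,\beta}$.
\end{thm}

All sequences will be indexed by $0\leq j\leq J$, where $J$ is an arbitrary integer on which no constant depends. The \emph{spectrum} of a function is the support of its Fourier transform, and for $0\leq A<B$ we write
\[
\Gamma_j(A,B)=\{\zeta\in\R^n:A2^j\leq|\zeta|\leq B2^j\}.
\]

\begin{defn}
Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$. For a sequence $w=(w_j)$ of continuous functions, let $w_j^*(x)$ be the supremum of $|w_j|$ over the cube of $\mathcal D_j$ that contains $x$. For $0<p\leq\infty$ and $1\leq s\leq\infty$ we set $\norm{w}_{p,s}=\norm{(w_j^*)}_{L^p(\ell^s)}$, except that for $p=\infty$ and $s<\infty$ we set
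\[
\norm{w}_{\infty,s}=\sup_{l\geq0}\,\sup_{Q\in\mathcal D_l}\Big(\frac1{|Q|}\int_Q\sum_{j\geq l}(w_j^*)^s\dd x\Big)^{1/s}.
\]
\end{defn}

Since $w_l^*$ is constant on each $Q\in\mathcal D_l$, we have $\norm{w}_{p,\infty}\leq\norm{w}_{p,s}$ for all $p$, including $p=\infty$. The next theorem records the Littlewood-Paley theory that we need.

\begin{thm}\label{LP}
Let $\rho\in C_c^\infty(\R^n)$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} If $1\leq p<\infty$, then $\norm{(\rho(2^{-j}D)h)_j}_{p,\infty}\lesssim\norm{h}_{H^p}$.
\item\label{L2} If $1\leq p\leq\infty$ and $0\notin\supp\rho$, then $\norm{(\rho(2^{-j}D)h)_j}_{p,2}\lesssim\norm{h}_{\HH^p}$.
\item\label{L3} If $0<r<\infty$, $A>0$ and $w_j$ is a Schwartz function with spectrum in $\Gamma_j(A,B)$, then
$\norm{\sum_jw_j}_{L^r}\lesssim\norm{\sum_jw_j}_{H^r}\lesssim\norm{(w_j)}_{L^r(\ell^2)}$.
\end{enumerate}
\end{thm}

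\begin{proof}
\ref{L1} is the non-tangential maximal estimate of C.~Fefferman and Stein \cite{FS}; see \cite[Chapter III, \S1]{S}. For $p<\infty$, \ref{L2} is the square function estimate for $H^p$ in the maximal form of J.~Peetre \cite{Pe}; see \cite[\S\S1.6, 5.2.4]{T}. For $p=\infty$ and without the stars, \ref{L2} is the Carleson estimate for $\BMO$ functions \cite[Chapter IV, \S4]{S}. The stars are inserted by applying that estimate to the multipliers $\zeta^\alpha\rho(\zeta)$ and using Sobolev's inequality
\[
\sup_Q|v|^2\lesssim\sum_{|\alpha|\leq n}\frac1{|Q|}\int_Q|2^{-j|\alpha|}\partial^\alpha v|^2\dd x,\qquad Q\in\mathcal D_j.
\]
Finally, \ref{L3} is the Nikol'skij representation theorem for the local Hardy space $F^0_{r,2}$ \cite[\S\S2.5.2, 2.5.8]{T}, whose norm is equivalent to that of $H^r$ for spectra in $\{|\zeta|\geq A\}$.
\end{proof}

We shall also use $H^1$-$\BMO$ duality \cite{FS} and the boundedness of the Hardy-Littlewood maximal operator $M$ on $L^p(\ell^s)$ for $1<p,s<\infty$ \cite{FS2}. We can now state the theorem to be proved.

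\begin{thm}[Rodr\'iguez-L\'opez, Rule and Staubach]\label{main}
Let $1\leq p,q\leq\infty$ and $\frac1r=\frac1p+\frac1q$, with $p,q<\infty$ if $n=1$. Let $\sigma\in S^m_{1,0}(n,2)$ have compact support in $x$, where
\[
m\leq-(n-1)\Big(\Big|\frac1p-\frac12\Big|+\Big|\frac1q-\frac12\Big|\Big),
\]
and let $\varphi_1,\varphi_2$ be phase functions that are non-degenerate on the $x$-support of $\sigma$. Then
\begin{equation}\label{goal}
\norm{T_\sigma^{\varphi_1,\varphi_2}(f,g)}_{Y^r}\leq C\norm{f}_{X^p}\norm{g}_{X^q},
\end{equation}
and $C$ involves only finitely many of the constants $C_{\alpha,\beta}$ of $\sigma$. If $n=1$ and $p$ or $q$ is infinite, then \eqref{goal} is false in general.
\end{thm}

The extremal estimates of \cite{RRS} are the nine cases $p,q\in\{1,2,\infty\}$. They include $H^1\times H^1\to L^{1/2}$, $H^1\times L^\infty\to L^1$ and $L^\infty\times L^\infty\to\BMO$.

\medskip

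We may assume that $m=m_p+m_q$. Fix a compact neighbourhood $\K$ of the $x$-support of $\sigma$ on which both phases are non-degenerate. Fix also $\chi\in C_c^\infty(\R^n)$, supported in $\K$ and equal to one on the $x$-support of $\sigma$. From now on $\varphi$ denotes either phase. Euler's identity gives $\nabla_x\varphi=(\partial^2_{x,\xi}\varphi)\xi$, so there is $\Lambda\geq4$ such that
\begin{equation}\label{Lambda}
4\Lambda^{-1}|\xi|\leq|\nabla_x\varphi(x,\xi)|\leq\tfrac14\Lambda|\xi|,\qquad x\in\K,\ \xi\neq0 .
\end{equation}
Put $\delta=(4\Lambda)^{-2}$. Let $\Psi_0\in C_c^\infty(\R^{2n})$ be equal to one for $|(\xi,\eta)|\leq\frac12$ and supported in the unit ball. The function $\Psi_0(\cdot/2)-\Psi_0$ is supported in $\{\frac12\leq|(\xi,\eta)|\leq2\}$. We write it as a sum $\Psi_1+\Psi_2+\Psi_3$ of smooth functions supported in the same annulus, with
\[
\supp\Psi_1\subset\{|\eta|\leq\delta\},\qquad\supp\Psi_2\subset\{|\xi|\leq\delta\},\qquad\supp\Psi_3\subset\{|\xi|,|\eta|\geq\delta/2\}.
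\]
Define
\[
\sigma_0=\sigma\Psi_0,\qquad\sigma_i(x,\xi,\eta)=\sum_{j=0}^J\sigma(x,\xi,\eta)\Psi_i(2^{-j}\xi,2^{-j}\eta)\quad(i=1,2,3).
\]
As $J\to\infty$, the function $\sum_{i=0}^3T_{\sigma_i}^{\varphi_1,\varphi_2}(f,g)$ tends uniformly to $T_\sigma^{\varphi_1,\varphi_2}(f,g)$, and it is supported in $\K$. It therefore suffices to prove \eqref{goal} for each $\sigma_i$, uniformly in $J$. By symmetry we may omit $\sigma_2$.

\section{The low frequency case}\label{sec:low}

The phases are not smooth at $\xi=0$, but the singularity is mild. Indeed,
\begin{equation}\label{phase}
\big|\partial_x^\beta\big(e^{-i\varphi}\partial_\xi^\alpha e^{i\varphi}\big)\big|\lesssim1+|\xi|^{1-n}\qquad\text{for $x\in\K$, $|\alpha|\leq n$ and all $\beta$},
\end{equation}
because $e^{-i\varphi}\partial_\xi^\alpha e^{i\varphi}$ is a sum of functions homogeneous in $\xi$ of degrees between $1-n$ and $0$. The following variant of a known kernel estimate (compare \cite{DS,KMT}) exploits this.

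\begin{lem}\label{HY}
Let $b$ be continuous on $\R^n$, smooth away from the origin and supported in $\{|\xi|\leq R\}$, where $R\geq1$. If $|\partial^\alpha b(\xi)|\leq1+|\xi|^{1-n}$ for $|\alpha|\leq n$, then
\[
\Big|\int b\widehat f\dd\xi\Big|\lesssim R^n\norm{f}_{L^p},\qquad1\leq p\leq\infty .
\]
\end{lem}

\begin{proof}
Let $t=1+1/n$. Since $(n-1)t<n$, we have $\norm{\partial^\alpha b}_{L^t}\lesssim R^n$ for $|\alpha|\leq n$. These derivatives are also the weak derivatives of $b$: for $n\geq2$ almost every line parallel to an axis misses the origin, and for $n=1$ the function $b$ is Lipschitz. The inequalities of H\"older and Hausdorff-Young give
\[
\norm{\widehat b}_{L^1}\leq\norm{\bra{\cdot}^{-n}}_{L^t}\norm{\bra{\cdot}^n\widehat b}_{L^{t'}}\lesssim R^n .
\]
Also $\norm{\widehat b}_{L^\infty}\leq\norm{b}_{L^1}\lesssim R^n$. Hence $\norm{\widehat b}_{L^{p'}}\lesssim R^n$, and $\int b\widehat f=\int\widehat bf$.
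\end{proof}

\begin{cor}\label{low}
If $a$ is supported in $\K\times\{|\xi|\leq2\}$ and $|\partial_\xi^\alpha a|\leq1$ for $|\alpha|\leq n$, then $|T_a^\varphi f|\lesssim\norm{f}_{L^p}\one_\K$ for $1\leq p\leq\infty$. Moreover, \eqref{goal} holds for $\sigma_0$.
\end{cor}

\begin{proof}
For the first claim, use \eqref{phase} and Lemma \ref{HY} with $b=e^{i\varphi(x,\cdot)}a(x,\cdot)$. For the second, write $T_{\sigma_0}^{\varphi_1,\varphi_2}(f,g)=T_a^{\varphi_1}f$, as in \cite{RRS}, with
\[
a(x,\xi)=\int\sigma_0(x,\xi,\eta)\widehat g(\eta)e^{i\varphi_2(x,\eta)}\ddd\eta .
\]
The first claim gives $|\partial^\alpha_\xi a|\lesssim\norm{g}_{L^q}$, and then $|T_a^{\varphi_1}f|\lesssim\norm{f}_{L^p}\norm{g}_{L^q}\one_\K$.
\end{proof}

\section{The high frequency case}\label{sec:high}

\subsection{Products and sums of sequences}

The two lemmas in this subsection do not involve FIOs. Sequences are multiplied term by term.

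\begin{lem}\label{holder}
Let $p,q,s,s_1,s_2\in[1,\infty]$, $\frac1r=\frac1p+\frac1q$ and $\frac1s=\frac1{s_1}+\frac1{s_2}$. Then
\[
\norm{uv}_{r,s}\lesssim\norm{u}_{p,s_1}\norm{v}_{q,s_2}.
\]
\end{lem}

\begin{proof}
We have $(u_jv_j)^*\leq h_j:=u_j^*v_j^*$. The ordinary H\"older inequality applies if $p$ and $q$ are both finite or both infinite, and also if $q=s_2=\infty$ or $p=s_1=\infty$. By symmetry, it remains to consider $r=p<\infty$, $q=\infty$ and $s_2<\infty$. Assume that $\norm{v}_{\infty,s_2}=1$ and put
\[
E_j=\Big\{x:\sum_{k\geq j}v_k^*(x)^{s_2}\leq2\Big\}.
\]
By Chebyshev's inequality, $E_j$ fills at least half of each cube of $\mathcal D_j$. As $h_j$ is constant on these cubes, $h_j^{1/2}\leq2M(h_j^{1/2}\one_{E_j})$. Furthermore $\sum_j(v_j^*)^{s_2}\one_{E_j}\leq2$ everywhere, as one sees by considering the least $j$ with $x\in E_j$. The boundedness of $M$ on $L^{2p}(\ell^{2s})$ and H\"older's inequality for sums now give
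\[
\norm{(h_j)}_{L^p(\ell^s)}\lesssim\norm{(u_j^*\,v_j^*\one_{E_j})}_{L^p(\ell^s)}\leq2\norm{(u_j^*)}_{L^p(\ell^{s_1})}.\qedhere
\]
\end{proof}

\begin{lem}\label{sum}
Let $0<r\leq\infty$ and let $w_j$ be Schwartz functions with spectrum in $\Gamma_j(A,B)$. Then $\norm{\sum_jw_j}_{Y^r}\lesssim\norm{w}_{r,1}$. If $A>0$, then $\norm{\sum_jw_j}_{Y^r}\lesssim\norm{w}_{r,2}$.
\end{lem}

\begin{proof}
For $r<\infty$ these are the triangle inequality and \ref{L3}. Let $r=\infty$. Choose an even $\rho\in C_c^\infty$ equal to one on $\Gamma_0(A,B)$, with $0\notin\supp\rho$ if $A>0$. For $h\in H^1$ put $h_j=\rho(2^{-j}D)h$. By Lemma \ref{holder}, for $s=1,2$,
\[
\Big|\int h\sum_jw_j\dd x\Big|=\Big|\sum_j\int w_jh_j\dd x\Big|\leq\norm{(w_jh_j)}_{1,1}\lesssim\norm{w}_{\infty,s}\norm{(h_j)}_{1,s'}.
\]
The last factor is $O(\norm{h}_{H^1})$, by \ref{L1} if $s=1$ and by \ref{L2} if $s=2$ and $A>0$. We conclude by duality.
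\end{proof}

\subsection{Families of linear operators}

\begin{defn}
Let $0\leq A<B$ and $\mu\leq0$. An \emph{$(A,B)$-family of order $\mu$} is a sequence of smooth functions $a_j$, supported in $\K\times\Gamma_j(A,B)$, such that for all $\alpha,\beta$
\[
|\partial_\xi^\alpha\partial_x^\beta a_j(x,\xi)|\leq C_{\alpha,\beta}\,2^{j(\mu-|\alpha|)}.
\]
\end{defn}

Every estimate below for a family involves only finitely many of the $C_{\alpha,\beta}$. By linearity, its constant is proportional to the largest of them.

The next result takes the place of the composition formula of \cite{RRS}. It is an application of non-stationary phase, which we carry out in Section \ref{sec:loc}.

\begin{prop}\label{loc}
Let $(a_j)$ be an $(A,B)$-family of order $\mu\leq0$. Then $T^\varphi_{a_j}f=u_j+e_j$, where $u_j$ is a Schwartz function with spectrum in $\Gamma_j(A/\Lambda,B\Lambda)$, equal to zero if $a_j=0$, and
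\begin{equation}\label{error}
|e_j(x)|\lesssim2^{-j}\bra{x}^{-n-1}\norm{f}_{L^p},\qquad1\leq p\leq\infty .
\end{equation}
\end{prop}

In particular $\norm{e}_{p,s}\lesssim\norm{f}_{L^p}$ for all $p,s\in[1,\infty]$. We come to the central step.

\begin{prop}\label{square}
Let $1\leq p\leq\infty$ and let $(a_j)$ be an $(A,B)$-family of order $m_p$, with $A>0$. Then
\begin{align}
\big\Vert(T^\varphi_{a_j}f)_j\big\Vert_{p,2}&\lesssim\norm{f}_{X^p},\label{sq}\\
\Big\Vert\Big(\sum_{k\leq j}T^\varphi_{a_k}f\Big)_j\Big\Vert_{p,\infty}&\lesssim\norm{f}_{X^p}\qquad\text{if $p<\infty$}.\label{partial}
\end{align}
\end{prop}

\begin{proof}
Let $\norm{f}_{X^p}=1$. By \eqref{error} we may replace $T^\varphi_{a_j}f$ by $u_j$ in both estimates. Write $\Gamma_j=\Gamma_j(A/\Lambda,B\Lambda)$. Choose $\rho_0,\rho_1\in C_c^\infty$ such that $\rho_0=1$ on the ball $\{|\zeta|\leq B\Lambda\}$, $\rho_1=1$ on $\Gamma_0$ and $0\notin\supp\rho_1$. Then choose $L$ so large that $\rho_0$ vanishes on $\Gamma_k$ for $k\geq L$ and $\rho_1$ vanishes on $\Gamma_k$ for $|k|\geq L$.

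Splitting the family into $L$ parts, we may assume that $a_j=0$ unless $j$ lies in a fixed residue class modulo $L$. Put $U=\sum_ju_j$. For $j$ in that class we have the exact identities
\[
u_j=\rho_1(2^{-j}D)U,\qquad\sum_{k\leq j}u_k=\rho_0(2^{-j}D)U .
\]
For any other $j$, the term $u_j$ vanishes, so the partial sum is unchanged and its star is taken over smaller cubes. In view of \ref{L1} and \ref{L2}, it only remains to show that $\norm{U}_{\HH^p}\lesssim1$.

For signs $\epsilon_j=\pm1$, the amplitude $\sum_j\epsilon_ja_j$ lies in a bounded subset of $S^{m_p}_{1,0}(n,1)$ and vanishes for $|\xi|<A$. Theorem \ref{SSS} and \eqref{error} give $\norm{\sum_j\epsilon_ju_j}_{Y^p}\lesssim1$. If $p>1$ we are done, since $Y^p=\HH^p$. If $p=1$, Khintchine's inequality gives $\norm{(u_j)}_{L^1(\ell^2)}\lesssim1$, and hence $\norm{U}_{H^1}\lesssim1$ by \ref{L3}.
\end{proof}

For amplitudes supported in balls we need only a maximal estimate. This is the one place where the restriction for $n=1$ is used.

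\begin{prop}\label{maximal}
Let $1\leq q\leq\infty$, with $q<\infty$ if $n=1$. Let $\theta\in C_c^\infty(\R^n)$ be supported in the unit ball, and put $b_j(x,\eta)=2^{jm_q}\chi(x)\theta(2^{-j}\eta)$. Then, for some $N$ independent of $\theta$,
\[
\big\Vert(T^\varphi_{b_j}g)_j\big\Vert_{q,\infty}\lesssim\norm{\theta}_{C^N}\norm{g}_{X^q}.
\]
\end{prop}

\begin{proof}
Take $\psi_0\in C_c^\infty$ equal to one for $|\eta|\leq1$ and supported in $\{|\eta|\leq2\}$. For $k\geq1$ put $\psi_k=\psi_0(2^{-k}\cdot)-\psi_0(2^{1-k}\cdot)$. Let $c=\theta(0)$ if $m_q=0$, and $c=0$ if $m_q<0$. Since $\sum_{k=0}^j\psi_k=1$ on the support of $b_j$,
\[
b_j=b_j\psi_0+c\sum_{k=1}^j\chi\psi_k+\sum_{k=1}^jb_{j,k},\qquad b_{j,k}=2^{jm_q}\chi(x)\big(\theta(2^{-j}\eta)-c\big)\psi_k(\eta).
\]
The first term is handled by Corollary \ref{low}, uniformly in $j$. The second is present only if $m_q=0$. Then $q<\infty$, and \eqref{partial} applies to the $(\frac12,2)$-family $(\chi\psi_k)_{k\geq1}$.

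For the third term, fix $d\geq0$. The sequence $(b_{k+d,k})_{1\leq k\leq J-d}$, completed by zeros, is a $(\frac12,2)$-family of order $m_q$ whose constants are $O(2^{-\varepsilon d})$. Here $\varepsilon=-m_q$ if $m_q<0$, and $\varepsilon=1$ if $m_q=0$, by the mean value theorem. For $j\geq k$, every cube of $\mathcal D_j$ lies in a cube of $\mathcal D_k$. Therefore \eqref{sq} gives
\[
\Big\Vert\Big(\sum_{k=1}^jT^\varphi_{b_{j,k}}g\Big)_j\Big\Vert_{q,\infty}\leq\sum_{d\geq0}\big\Vert(T^\varphi_{b_{k+d,k}}g)_k\big\Vert_{q,\infty}\lesssim\sum_{d\geq0}2^{-\varepsilon d}\norm{g}_{X^q}.
\]
Each of the three bounds involves only finitely many derivatives of $\theta$.
\end{proof}

\subsection{Boundedness of $T_{\sigma_1}^{\varphi_1,\varphi_2}$ and $T_{\sigma_3}^{\varphi_1,\varphi_2}$}

Let $i\in\{1,3\}$. We first separate the variables. If $i=1$, take $\theta\in C_c^\infty$ equal to one on $\Gamma_0(0,\delta)$ and supported in $\Gamma_0(0,2\delta)$. If $i=3$, take $\theta$ equal to one on $\Gamma_0(\delta/2,2)$ and supported in $\Gamma_0(\delta/4,3)$. Expanding $\eta\mapsto\sigma(x,\xi,2^j\eta)\Psi_i(2^{-j}\xi,\eta)$ in a Fourier series on $[-\pi,\pi]^n$, we obtain
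\begin{equation}\label{series}
T_{\sigma_i}^{\varphi_1,\varphi_2}(f,g)=\sum_{\nu\in\Z^n}\sum_{j=0}^J\big(T^{\varphi_1}_{a_j^\nu}f\big)\big(T^{\varphi_2}_{b_j^\nu}g\big),
\end{equation}
where
\begin{align*}
a_j^\nu(x,\xi)&=2^{-jm_q}\int\sigma(x,\xi,2^j\eta)\Psi_i(2^{-j}\xi,\eta)e^{-i\nu\cdot\eta}\ddd\eta,\\
b_j^\nu(x,\eta)&=2^{jm_q}\chi(x)\theta(2^{-j}\eta)e^{i2^{-j}\nu\cdot\eta}.
\end{align*}
On the support of the integrand we have $1+|\xi|+2^j|\eta|\approx2^j$. Integration by parts in $\eta$ therefore shows that $(a_j^\nu)$ is a family of order $m-m_q=m_p$, with constants $O(\bra{\nu}^{-N})$ for every $N$. It is a $(\frac14,2)$-family if $i=1$ and a $(\frac\delta2,2)$-family if $i=3$. The family $(b_j^\nu)$ has order $m_q$, and each of its constants grows polynomially in $\nu$.

Thus \eqref{series} converges uniformly. Since $\norm{\cdot}_{Y^r}^{\min(1,r)}$ is subadditive, it suffices to bound the inner sum in terms of finitely many constants of the two families. We fix $\nu$, drop it from the notation and assume that $\norm{f}_{X^p}=\norm{g}_{X^q}=1$.

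Use Proposition \ref{loc} to write $T^{\varphi_1}_{a_j}f=u_j+e_j$ and $T^{\varphi_2}_{b_j}g=v_j+e_j'$. Propositions \ref{square} and \ref{maximal}, together with \eqref{error}, give
\[
\norm{u}_{p,2}\lesssim1,\qquad\norm{v}_{q,\infty}\lesssim1,\qquad\text{and also}\quad\norm{v}_{q,2}\lesssim1\ \text{ if $i=3$}.
\]
The terms that contain an error satisfy
\[
\sum_j\big|e_j(v_j+e_j')+u_je_j'\big|\lesssim\bra{x}^{-n-1}\Big(\sup_j|v_j+e_j'|+\sup_j|u_j|\Big).
\]
The right-hand side has bounded $L^r$ norm by H\"older's inequality, because $\bra{x}^{-n-1}$ belongs to $L^p\cap L^q$. We are left with $\sum_ju_jv_j$.

If $i=3$, then $u_jv_j$ has spectrum in the ball $\Gamma_j(0,5\Lambda)$. Lemmas \ref{sum} and \ref{holder} yield
\[
\Big\Vert\sum_ju_jv_j\Big\Vert_{Y^r}\lesssim\norm{uv}_{r,1}\lesssim\norm{u}_{p,2}\norm{v}_{q,2}\lesssim1 .
\]
If $i=1$, then $u_j$ has spectrum in $\Gamma_j(\frac1{4\Lambda},2\Lambda)$ and, by the choice of $\delta$, $v_j$ has spectrum in $\Gamma_j(0,\frac1{8\Lambda})$. So $u_jv_j$ has spectrum in the annulus $\Gamma_j(\frac1{8\Lambda},3\Lambda)$, and the same lemmas yield
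\[
\Big\Vert\sum_ju_jv_j\Big\Vert_{Y^r}\lesssim\norm{uv}_{r,2}\lesssim\norm{u}_{p,2}\norm{v}_{q,\infty}\lesssim1 .
\]
This proves \eqref{goal}.

\section{The $L^\infty$ endpoints for $n=1$}\label{sec:1d}

We now prove the last assertion of Theorem \ref{main}. By symmetry we may take $p=\infty$, so that $r=q$. The operator is the one used in \cite{RRS}, and a rescaling deals with all $q$ at once.

\begin{prop}
Let $n=1$, $\varphi_1(x,\xi)=x\xi+|\xi|$ and $\varphi_2(x,\eta)=x\eta$. Let $\sigma(x,\xi,\eta)=\omega(x)$, where $\omega\in C_c^\infty(\R)$ and $\omega(0)=1$. Then \eqref{goal} fails for $p=\infty$ and every $1\leq q\leq\infty$.
\end{prop}

\begin{proof}
We have $T_\sigma^{\varphi_1,\varphi_2}(f,g)=Fg$, where $F=\omega\,e^{i|D|}f$ is continuous. Fix a non-zero $g\in C_c^\infty(\R)$ with mean zero. Applying \eqref{goal} to $f$ and $g(\cdot/\varepsilon)$ and rescaling, we would obtain
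\[
\norm{F(\varepsilon\,\cdot)g}_{Y^q}\leq C\norm{f}_{L^\infty}\norm{g}_{X^q}.
\]
Letting $\varepsilon\to0$ would give $|F(0)|\lesssim\norm{f}_{L^\infty}$. However, $e^{i|\xi|}=\cos\xi+i\operatorname{sgn}(\xi)\sin\xi$. Denoting the Hilbert transform by $H$, we find for $f\in C_c^\infty((0,1))$ that
\[
F(0)=\frac i2\big(Hf(1)-Hf(-1)\big)=\frac i\pi\int_0^1\frac{f(y)}{1-y^2}\dd y .
\]
This is unbounded as $f\geq0$ increases to $\one_{(0,1)}$.
\end{proof}

\section{Frequency localisation}\label{sec:loc}

It remains to prove Proposition \ref{loc}. Choose $\rho\in C_c^\infty$ equal to one on $\Gamma_0(2A/\Lambda,B\Lambda/2)$ and supported in $\Gamma_0(A/\Lambda,B\Lambda)$. Since $T_{a_j}^\varphi f\in C_c^\infty$, the function $u_j=\rho(2^{-j}D)T^\varphi_{a_j}f$ is a Schwartz function with the required spectrum. The remainder $e_j$ satisfies
\[
\widehat{e_j}(\zeta)=\big(1-\rho(2^{-j}\zeta)\big)\int I_j(\xi,\zeta)\widehat f(\xi)\ddd\xi,\qquad I_j(\xi,\zeta)=\int e^{i(\varphi(x,\xi)-x\cdot\zeta)}a_j(x,\xi)\dd x .
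\]

Let $\zeta$ lie in the support of $1-\rho(2^{-j}\cdot)$, and put $\lambda=2^j+|\zeta|$. Either $|\zeta|\geq2^{j-1}B\Lambda$, or else $A>0$ and $|\zeta|\leq2^{j+1}A/\Lambda$. On the support of $a_j$, \eqref{Lambda} gives
\[
2^{j+2}A/\Lambda\leq|\nabla_x\varphi(x,\xi)|\leq2^{j-2}B\Lambda .
\]
In both cases $|\nabla_x\varphi(x,\xi)-\zeta|\gtrsim\lambda$, while every $x$-derivative of $\varphi(x,\xi)-x\cdot\zeta$ is $O(\lambda)$.

Applying $\partial_\xi^\alpha\partial_\zeta^\gamma$ to $I_j$ replaces $a_j$ by $(-ix)^\gamma e^{-i\varphi}\partial_\xi^\alpha(e^{i\varphi}a_j)$. For $|\alpha|\leq n$, all $x$-derivatives of this function are $O(1+|\xi|^{1-n})$, by \eqref{phase}. Integrating by parts $2n+1$ times in $x$, we obtain
\[
|\partial_\xi^\alpha\partial_\zeta^\gamma I_j(\xi,\zeta)|\lesssim(1+|\xi|^{1-n})\lambda^{-2n-1},\qquad|\alpha|\leq n .
\]
The function $\partial_\zeta^\gamma I_j(\cdot,\zeta)$ is continuous and supported in $\{|\xi|\leq B2^j\}$. Lemma \ref{HY} and Leibniz's rule therefore give, for every $\gamma$,
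\[
|\partial^\gamma\widehat{e_j}(\zeta)|\lesssim2^{jn}(2^j+|\zeta|)^{-2n-1}\norm{f}_{L^p},\qquad\text{whence}\qquad\norm{\partial^\gamma\widehat{e_j}}_{L^1}\lesssim2^{-j}\norm{f}_{L^p}.
\]
Taking $|\gamma|\leq n+1$ yields \eqref{error}. This completes the proof of Proposition \ref{loc}, and with it that of Theorem \ref{main}.\qed

\end{document}
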